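\documentclass[aps,prd,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{bm}

\begin{document}

\title{Fragmentation Functions for $K^0_S$ and $\Lambda$ from Light Quark Tagging at Next-to-Leading Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive next-to-leading order QCD expressions for the leading-particle tagging probabilities and double-tag rates measured by OPAL, which separate the light quark fragmentation functions for $K^0_S$ and $\Lambda$. For momentum cuts $x\geq1/2$ they depend only on ordinary fragmentation functions, to all orders, and we bound the one-loop correction to the inclusive formula used in earlier fits. For $x<1/2$ that formula fails already at leading order, and we give its replacement. We also calculate the hemisphere correlation, so far taken from an event generator, and find that it depends on the quark flavour.
\end{abstract}

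\maketitle

\section{Introduction}

Inclusive $e^+e^-$ annihilation cannot distinguish the fragmentation functions (FFs) $D_d^h$ and $D_s^h$, because the $d$ and $s$ quarks have the same electroweak couplings. Albino, Kniehl and Kramer separated the light flavours for $K^0_S$ and $\Lambda$ \cite{AKK2}, as they had done for charged hadrons \cite{AKK1}, by fitting the OPAL tagging probabilities \cite{OPAL}. They identified each probability with the inclusive spectrum integrated above the momentum cut. However, OPAL counts a hadron only if it has the highest momentum in its thrust hemisphere. Moreover, the flavours are unfolded from double tags, with a hemisphere correlation taken from JETSET. The use of these data beyond leading order (LO) has therefore remained in doubt. In Ref.\ \cite{DSS} they were given an extra normalization uncertainty. The recent next-to-leading order (NLO) analysis of neutral hadrons in Ref.\ \cite{NPC} excludes them as being based on an LO analysis, and separates $d$ from $s$ for $K_S^0$ with a prior. For $\Lambda$, a global NNLO fit with independent light flavours has now appeared \cite{MAP}, for which a direct test in $e^+e^-$ data would be valuable.

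Several ingredients of a proper treatment are known. Leading jets obey nonlinear evolution equations \cite{DDSS,SW,NRS}. Neill, Ringer and Sato \cite{NRS} related leading to multiple inclusive distributions and introduced leading-hadron FFs. They noted that these equal the ordinary FFs above $1/2$, but did not combine them with a hard cross section. The NLO evolution of multi-hadron FFs follows from Ref.\ \cite{Chen}, and our one-loop calculation is organized like that for track functions \cite{Chang}. Inclusive hadron pair production, with no veto on harder particles, is known at NLO \cite{dFV} and NNLO \cite{CJXY}. Nason and Oleari \cite{NO} calculated the momentum correlation that affects $b$ quark double tags, and found that collinear logarithms cancel in it.

In this paper, we obtain the $\overline{\rm MS}$ NLO expressions for the single and double leading-particle tags at any cut, to our knowledge for the first time. We also determine which non-perturbative input each OPAL cut requires. This puts the flavour separation of Ref.\ \cite{AKK2} on the same footing as the other observables in an NLO fit. Our results are analytic: we perform no fit and present no new numerical FFs.

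\section{Method}

We write ${\bm y}_i=2{\bm p}_i/\sqrt s$ and $y_i=|{\bm y}_i|$ for the hadrons of an event. The leading particle of a hemisphere is chosen among a charge-symmetric set $\mathcal C$ of species, and each species $h$ includes its antiparticle. Let $t_k^h=1$ if the leading particle of hemisphere $H_k$ is of species $h$ and has $y>x$, and let $t_k^h=0$ otherwise. For events of primary flavour $q$, the tagging probability, the double-tag probability and the correlation are defined by
\begin{equation}
\eta_q^h=\tfrac12\langle t_1^h+t_2^h\rangle_q,\qquad
\omega_q^{hh'}=\tfrac12\langle t_1^ht_2^{h'}+t_2^ht_1^{h'}\rangle_q
=\rho_q^{hh'}\eta_q^h\eta_q^{h'}.
\label{def}
\end{equation}
Apart from detector effects, OPAL measures the rates
\begin{equation}
\frac{N_h}{N_{\rm had}}=2\sum_qR_q\eta_q^h,\qquad
\frac{N_{hh'}}{N_{\rm had}}=(2-\delta_{hh'})\sum_qR_q\omega_q^{hh'},
\label{counts}
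\end{equation}
where $R_q=\Gamma_{q\bar q}/\Gamma_{\rm had}$, at $x=0.2$, $0.3$, $0.4$, $0.5$ and $0.6$. Through $O(\alpha_s)$ the hard process contains a single quark pair, so the primary flavour is unambiguous. At higher orders, our statements apply to the flavour-summed rates.

In every event,
\begin{equation}
t_k^h=\sum_{i\in H_k,\ i\ {\rm of\ type}\ h}\theta(y_i-x)
\prod_{j\in H_k\cap\,\mathcal C,\ j\neq i}\left[1-\theta(y_j-y_i)\right].
\label{tag}
\end{equation}
Replacing the product by 1 gives the inclusive count used in Refs.\ \cite{AKK1,AKK2}, which is thus an upper bound on the tag. The expansion of the product terminates, for the following reason. A thrust hemisphere maximizes $|\sum{\bm y}_i|$ over all subsets of particles, so its total momentum ${\bm P}$ satisfies $|{\bm P}|\geq\max_iy_i$. The opposite hemisphere has momentum $-{\bm P}$, so its $y_i$ sum to at least $|{\bm P}|$. Since all the $y_i$ sum to at most 2,
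\begin{equation}
\sum_{i\in H_k}y_i+\max_iy_i\leq2.
\label{kin}
\end{equation}
A hemisphere can therefore contain $n$ particles above the cut only if $(n+1)x<2$.

Each term of Eq.\ (\ref{tag}) is then a cross section for a finite number of hard hadrons, to which we apply standard collinear factorization \cite{KUV,dFV,Chen}. That is, the hadrons are assigned in all possible ways to hard partons, and those assigned to parton $a$ are described by a multi-hadron FF $D_a^{h_1\ldots h_n}(y_1,\ldots,y_n)$. This is a density of ordered $n$-tuples, and it vanishes for $\sum y_i>1$. We take this factorization as given, and neglect masses and power corrections. Following Ref.\ \cite{NRS}, we define the leading-hadron FFs by the finite sum
\begin{equation}
L_a^h(y)=\sum_{n\geq0}\frac{(-1)^n}{n!}\sum_{h_1,\ldots,h_n\in\mathcal C}
\int_y^1dy_1\cdots\int_y^1dy_n\,D_a^{hh_1\ldots h_n}(y,y_1,\ldots,y_n).
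\label{L}
\end{equation}
Only $n=0$ contributes for $y>1/2$, where $L_a^h=D_a^h$. We set
\begin{equation}
\lambda_a^h(y)=\int_y^1dy'\,L_a^h(y'),\qquad
\lambda_a(y)=\sum_{h\in\mathcal C}\lambda_a^h(y),
\end{equation}
with both functions zero for $y\geq1$. Charge conjugation gives $L_{\bar q}^h=L_q^h$. We suppress the factorization scale $\mu$, and take the $L_a^h$ to be bounded above the cut.

The sum in Eq.\ (\ref{L}) with the hadron $h$ omitted equals $1-\lambda_a(y)$, since both expressions are 1 at $y=1$ and have derivative $\sum_hL_a^h(y)$. Now distribute the harder particles in Eq.\ (\ref{tag}) among the partons $a_i$ of the hemisphere, which have energy fractions $x_i$. The multinomial coefficients turn $1/n!$ into one inverse factorial for each parton, and the tag becomes
\begin{equation}
T^h=\int_x^1dy\sum_i\frac1{x_i}L_{a_i}^h\!\left(\frac y{x_i}\right)
\prod_{j\neq i}\left[1-\lambda_{a_j}\!\left(\frac y{x_j}\right)\right].
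\label{T}
\end{equation}
For a fixed partonic state, a double tag becomes the product $T_1^hT_2^{h'}$. A hemisphere with one parton has $T^h=\lambda_a^h(x/x_a)$. One with two partons has
\begin{align}
T_{ab}^h(x_a,x_b)&=\lambda_a^h(x/x_a)+\lambda_b^h(x/x_b)-B_{ab}^h(x_a,x_b),
\label{T2}\\
B_{ab}^h(x_a,x_b)&=\int_x^1dy\left[\frac1{x_a}L_a^h\!\left(\frac y{x_a}\right)
\lambda_b\!\left(\frac y{x_b}\right)+(a\leftrightarrow b)\right].
\label{B}
\end{align}
The function $B^h_{ab}$ vanishes unless both $x_a$ and $x_b$ exceed $x$.

Let $\bar a=\alpha_sC_F/(2\pi)$, and let $x_1$, $x_2$ and $x_3=2-x_1-x_2$ refer to the quark, antiquark and gluon. In $4-2\epsilon$ dimensions the three-parton cross section is \cite{AEMP}
\begin{equation}
\frac{d\sigma_3}{\sigma_0}=\frac{\bar a}{\Gamma(1-\epsilon)}
\left[\frac{4\pi\mu^2/s}{(1-x_1)(1-x_2)(1-x_3)}\right]^\epsilon
\frac{x_1^2+x_2^2-\epsilon x_3^2}{(1-x_1)(1-x_2)}\,dx_1dx_2.
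\label{real}
\end{equation}
We denote its value at $\epsilon=0$ by $\bar aW\,dx_1dx_2$. In the region $\Omega_i$ where $x_i$ is largest, the thrust axis lies along parton $i$, which is alone in its hemisphere.

A cut $|\cos\theta_T|<c$ on the thrust axis is included as follows. The part of the cross section that is even in the beam direction follows from $W$ by $x_i^2\to\frac38x_i^2(1+\cos^2\theta_i)$, for $i=1,2$. If parton $i$ is at an angle $\chi_i$ to the axis, the azimuthal average of $1+\cos^2\theta_i$ is $(1+\cos^2\theta_T)(1-\frac12\sin^2\chi_i)+\sin^2\theta_T\sin^2\chi_i$. In $\Omega_j$, with $i\neq j$, we have $x_i^2\sin^2\chi_i=4(1-x_1)(1-x_2)(1-x_3)/x_j^2$. Integrating over $\theta_T$ and dividing by the Born acceptance replaces $W$ by $W+\kappa W_L$, where
\begin{equation}
\kappa=\frac{3(1-c^2)}{3+c^2},\qquad
W_L=\frac{1-x_3}{x_j^2}\times
\begin{cases}2&\text{in }\Omega_1,\Omega_2,\\4&\text{in }\Omega_3.\end{cases}
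\end{equation}
Thus $\kappa=0$ for full acceptance, and $\kappa=0.30$ for the OPAL cut $c=0.8$.

The virtual correction drops out of normalized averages. If an observable takes the values $\Phi_2$ and $\Phi_3$ on two- and three-parton states, then
\begin{equation}
\langle\Phi\rangle_q=\Phi_2+\int\frac{d\sigma_3}{\sigma_0}\,(\Phi_3-\Phi_2)+O(\alpha_s^2),
\label{master}
\end{equation}
in terms of bare FFs. The $\overline{\rm MS}$ counterterms of the multi-hadron FFs \cite{KUV,dFV} distribute the hadrons over the two partons of a collinear splitting. By the counting that led to Eq.\ (\ref{T}), they give
\begin{equation}
\lambda_q^{h,\rm bare}(x)=\lambda_q^h(x)+\frac{\bar a}{\hat\epsilon}
\int_0^1dz\,p(z)\left[T_{qg}^h(z,1-z)-\lambda_q^h(x)\right],
\label{ct}
\end{equation}
where $p(z)=(1+z^2)/(1-z)$ and $1/\hat\epsilon=1/\epsilon-\gamma_E+\ln4\pi$.

\section{Results}

We begin with the single tag. For a three-parton state, let $\Delta_k^h=T_k^h-\lambda_q^h(x)$. Our main result is that, for any cut $x>0$,
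\begin{equation}
\eta_q^h=\nu_q^h-\bar aY_q^h
+\frac{\bar a\kappa}2\int dx_1dx_2\,W_L\,(\Delta_1^h+\Delta_2^h)+O(\alpha_s^2).
\label{eta}
\end{equation}
The first term is the inclusive NLO expression with $D$ replaced by $L$,
\begin{equation}
\nu_q^h=\lambda_q^h(x)+\bar a\int_0^1d\xi
\left[c_q(\xi)\lambda_q^h(x/\xi)+c_g(\xi)\lambda_g^h(x/\xi)\right].
\label{nu}
\end{equation}
It contains the known coefficient functions \cite{AEMP,NW}, here normalized to the number of hemispheres:
\begin{align}
c_q(\xi)&=\left[p(\xi)\ln\frac{s\xi^2(1-\xi)}{\mu^2}-\frac3{2(1-\xi)}+\frac{5-3\xi}2\right]_+,
\nonumber\\
c_g(\xi)&=p(1-\xi)\ln\frac{s\xi^2(1-\xi)}{\mu^2}.
\end{align}
The second term is the loss to harder particles from another parton,
\begin{align}
Y_q^h={}&\int_0^1dz\,k(z)B_{qg}^h(z,1-z)
+\frac12\int_{\Omega_3}dx_1dx_2\,W\,B_{q\bar q}^h(x_1,x_2)
\nonumber\\
&+\int_0^1\frac{dz}{1-z}\int_0^{\tau_0}\frac{d\tau}\tau
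\left[(x_1^2+x_2^2)B_{qg}^h(x_1,x_3)-(1+z^2)B_{qg}^h(z,1-z)\right].
\label{Y}
\end{align}
In the last integral
\begin{equation}
x_1=z+\tau(1-z),\qquad x_2=1-\tau,\qquad x_3=1-z(1-\tau),
\label{vars}
\end{equation}
and
\begin{equation}
\tau_0=\min\left\{\frac z{1+z},\frac{1-z}{2-z}\right\},\qquad
k(z)=p(z)\ln\frac{sz(1-z)\tau_0}{\mu^2}+1-z.
\label{k}
\end{equation}

To derive this, insert $\Phi=(T_1^h+T_2^h)/2$ into Eq.\ (\ref{master}). The term with $W_L$ is finite and needs no subtraction. In the rest, the parts of Eqs.\ (\ref{T2}) and (\ref{ct}) that are linear in $L$ form a sum over partons which makes no reference to hemispheres. They are the inclusive calculation, and give $\nu_q^h$.

It remains to treat $B$. The region $\Omega_3$ has no singularity and gives the second term of Eq.\ (\ref{Y}). The regions $\Omega_1$ and $\Omega_2$ contribute equally, which cancels the factor $1/2$ in $\Phi$. In the variables of Eq.\ (\ref{vars}), $\Omega_2$ is $0<\tau<\tau_0(z)$, with $1-x_1=(1-z)(1-\tau)$ and $dx_1dx_2=(1-\tau)\,dz\,d\tau$. The contribution of these two regions is therefore
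\begin{equation}
-\frac{\bar a}{\Gamma(1-\epsilon)}\left(\frac{4\pi\mu^2}s\right)^\epsilon
\int_0^1dz\int_0^{\tau_0}\frac{d\tau}{\tau^{1+\epsilon}}
\frac{x_1^2+x_2^2-\epsilon x_3^2}{(1-z)\left[z(1-z)(1-\tau)^2\right]^\epsilon}\,
B_{qg}^h(x_1,x_3).
\label{bare}
\end{equation}
In $\Omega_2$ we have $x_1\leq2z$ and $x_3\leq2(1-z)$, so the support of $B$ keeps $z$ away from 0 and 1. The only singularity is at $\tau=0$. Subtract the value at $\tau=0$ of the factor multiplying $\tau^{-1-\epsilon}$. Since $B$ is Lipschitz continuous, the difference is integrable at $\epsilon=0$, and it gives the last term of Eq.\ (\ref{Y}). In the subtracted piece we use $\int_0^{\tau_0}d\tau\,\tau^{-1-\epsilon}=-\tau_0^{-\epsilon}/\epsilon$ and obtain
\begin{equation}
-\bar a\int_0^1dz\left[-\frac{p(z)}{\hat\epsilon}+k(z)\right]B_{qg}^h(z,1-z).
\end{equation}
The pole cancels against the $B$ term of Eq.\ (\ref{ct}), which completes the derivation. As a check, $k(z)$ agrees with the one-loop fragmenting jet function of Ref.\ \cite{JPW}, integrated up to a squared jet mass $\tau_0s$.

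Next we consider $x\geq1/2$. \emph{For these cuts, the single and double tags depend only on the ordinary FFs, to all orders in $\alpha_s$.} Indeed, a parton has $x_a\leq1$, so two hadrons above the cut would together carry more than its whole momentum. Every multi-hadron FF therefore drops out. By Eq.\ (\ref{kin}) a hemisphere holds at most two such hadrons, so $\eta$ is at most quadratic in the FFs. An event holds at most three, so $\omega$ is at most cubic. For $x\geq2/3$ a hemisphere holds at most one, and the tag equals the inclusive count in every event.

For $x\geq1/2$, then, $\nu_q^h$ is exactly the inclusive NLO expression, and we can bound the correction $Y_q^h$ for non-negative FFs. Since $B_{qg}^h(z,1-z)=0$,
\begin{equation}
Y_q^h=\int_{\Omega_2}dx_1dx_2\,WB_{qg}^h+\frac12\int_{\Omega_3}dx_1dx_2\,WB_{q\bar q}^h.
\end{equation}
The two partons that share a hemisphere have $(x_a,x_b)$ in the quadrilateral with vertices $(\frac12,\frac12)$, $(\frac34,\frac12)$, $(\frac23,\frac23)$ and $(\frac12,\frac34)$, whose area is $1/24$. All arguments in Eq.\ (\ref{B}) are thus at least $2/3$, and $B_{ab}^h\leq\lambda_a^h\lambda_b+\lambda_b^h\lambda_a$ with each factor evaluated at $2/3$.

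In $\Omega_2$, the function $\tau W=(x_1^2+x_2^2)/(1-x_1)$ is convex, and its largest value at a vertex is $9/2$. At fixed $\tau$, the range of $x_1$ has length $\tau$ for $\tau<1/4$ and $1-3\tau$ for $1/4<\tau<1/3$. Hence $\int dx_1dx_2/\tau=\ln(4/3)$. In $\Omega_3$, the vertices give $x_1^2+x_2^2\leq8/9$ by convexity and $(1-x_1)(1-x_2)\geq1/9$ by log-concavity, so that $W\leq8$. It follows that
\begin{equation}
0\leq Y_q^h\leq\left[\frac92\ln\frac43\,\left(\lambda_q^h\lambda_g+\lambda_g^h\lambda_q\right)
+\frac13\lambda_q^h\lambda_q\right]_{y=2/3}.
\label{bound}
\end{equation}
For $\alpha_s=0.118$, the two numerical coefficients in $\bar aY_q^h$ are below $0.033$ and $0.009$. Each is further multiplied by the probability of a hadron above $2/3$. This justifies the inclusive formula at the cuts $0.5$ and $0.6$, with an explicit error bound.

Equation (\ref{eta}) can now be solved for the combination that inclusive data leave undetermined. With $\eta_{s-d}^h=\eta_s^h-\eta_d^h$, $\kappa=0$ and $x\geq1/2$,
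\begin{equation}
\int_x^1dy\,(D_s^h-D_d^h)=\eta_{s-d}^h(x)
-\bar a\int_0^1d\xi\,c_q(\xi)\,\eta_{s-d}^h(x/\xi)+\bar a\,(Y_s^h-Y_d^h)+O(\alpha_s^2).
\label{sd}
\end{equation}
The gluon FF enters only through the term bounded in Eq.\ (\ref{bound}). This is useful for $K^0_S$ and $\Lambda$, whose gluon FFs had to be fixed by hand in Ref.\ \cite{AKK2}.

The threshold $1/2$ cannot be lowered by using momentum conservation and positivity. Take $x<y_1<y_2<1/2$, a hadron $h$ with fraction $y_1$, and a hadron $h'\in\mathcal C$ of another species with fraction $y_2$. Let $X_1$, $X_2$ and $X_3$ be groups of hadrons, all below the cut, with total fractions $y_1$, $y_2$ and $1-y_1-y_2$. Compare a jet that is equally often $\{h,h',X_3\}$ and $\{X_1,X_2,X_3\}$ with one that is equally often $\{h,X_2,X_3\}$ and $\{X_1,h',X_3\}$. All their single-hadron spectra agree, but $\lambda^h(x)$ is 0 for the first jet and $1/2$ for the second. Thus, below $1/2$, the inclusive formula misses the term $-\int_x^{1/2}dy\,(D_q^h-L_q^h)$, which is of order $\alpha_s^0$ and is not fixed by the ordinary FFs. This affects three of the five OPAL cuts.

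These cuts can still be used, because only the initial values of $L$ are new. The evolution of all multi-hadron FFs is generated by kernels for $a\to a_1\cdots a_n$ with fractions $z_i$, $\sum z_i=1$. These kernels are known at NLO, and they reduce to the DGLAP kernels $P_{ba}$ when a single parton is followed \cite{Chen}. Hence $d\lambda_a^h/d\ln\mu^2$ is their integral against Eq.\ (\ref{T}), with $x_i=z_i$. Separating the linear terms, we have
\begin{equation}
\frac{d\lambda_a^h(x)}{d\ln\mu^2}=\sum_b\int_0^1d\xi\,P_{ba}(\xi)\lambda_b^h(x/\xi)-S_a^h(x).
\label{evol}
\end{equation}
At lowest order,
\begin{align}
S_q^h&=\bar a\int_0^1dz\,p(z)B_{qg}^h,\\
S_g^h&=\frac{\alpha_s}{2\pi}\int_0^1dz\left\{C_A\frac{(1-z+z^2)^2}{z(1-z)}B_{gg}^h
+T_F\left[z^2+(1-z)^2\right]\sum_qB_{q\bar q}^h\right\},
\end{align}
with each $B$ evaluated at $(z,1-z)$.

At any order, a term of $S_a^h$ needs at least two partons with $z_i>y\geq x$. Each of them then has $z_i<1-y$, so all the arguments $y/z_i$ exceed $x/(1-x)$. The source for $x\geq1/(n+1)$ is therefore fixed by the solution above $1/n$. In particular, it contains only ordinary FFs for $x\geq1/3$. All the OPAL cuts are reached by solving three successive linear inhomogeneous DGLAP equations, down to $1/3$, $1/4$ and $1/5$, for $h$ and for the sum over $\mathcal C$.

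The cut $x=0.4$ is especially simple. Two partons in one hemisphere satisfy $2x_a+x_b\leq2$, so the arguments in Eq.\ (\ref{B}) exceed $2x/(2-x)$. This is at least $1/2$ when $x\geq2/5$. For such cuts, all nonlinear terms in Eqs.\ (\ref{eta}) and (\ref{evol}) contain only ordinary FFs. With $e_a^h=D_a^h-L_a^h$ at the initial scale $M_0$, we obtain for $2/5\leq x<1/2$
\begin{equation}
\eta_q^h(x)=\eta_q^h(x)\big|_{e=0}-\sum_a\int_x^{1/2}dy\,K_{qa}(x,y)\,e_a^h(y).
\label{lin}
\end{equation}
Here $K_{qa}$ is the linear part of Eq.\ (\ref{eta}), evaluated for the DGLAP-evolved input $\delta(y'-y)$ for parton $a$. Suppose that the FFs have a probabilistic interpretation at $M_0$, which is an additional assumption in the $\overline{\rm MS}$ scheme. Then $0\leq e_a^h\leq D_a^h$, and with $K^\pm=\max(\pm K,0)$,
\begin{equation}
-\sum_a\int_x^{1/2}dy\,K_{qa}^+D_a^h\;\leq\;\eta_q^h-\eta_q^h\big|_{e=0}\;\leq\;
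\sum_a\int_x^{1/2}dy\,K_{qa}^-D_a^h,
\label{band}
\end{equation}
where $D_a^h$ is taken at $M_0$. This gives a two-sided constraint with no new parameters. The input required at each cut is listed in Table \ref{cuts}.

We now turn to the double tags. For any cut,
\begin{equation}
\rho_q^{hh'}=1+\frac{\bar a}{2\lambda_q^h(x)\lambda_q^{h'}(x)}
\int dx_1dx_2\,(W+\kappa W_L)\left(\Delta_1^h\Delta_2^{h'}+\Delta_2^h\Delta_1^{h'}\right)
+O(\alpha_s^2).
\label{rho}
\end{equation}
To see this, write
\begin{equation}
T_1^hT_2^{h'}-\lambda_q^h\lambda_q^{h'}
=\lambda_q^h\Delta_2^{h'}+\lambda_q^{h'}\Delta_1^h+\Delta_1^h\Delta_2^{h'}
\end{equation}
in Eq.\ (\ref{master}), and symmetrize in the hemispheres. The Born term, the terms linear in $\Delta$ and the counterterms together make up $\eta_q^h\eta_q^{h'}$ through $O(\alpha_s)$. The remaining term converges in four dimensions. In $\Omega_2$ the measure is $dz\,d\tau/[\tau(1-z)]$ times a bounded function. The hemisphere of the antiquark has $\Delta=O(\tau)$, the other $\Delta$ is bounded, and $\tau_0\leq1-z$. The same holds in $\Omega_1$, and $W$ is integrable in $\Omega_3$. Equations (\ref{eta}) and (\ref{rho}) thus give both rates in Eq.\ (\ref{counts}) at NLO.

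The correlation depends on the shapes of the FFs, and hence on $q$, $h$ and $h'$. OPAL used one value for all flavours and light hadron tags at each cut. To exhibit the dependence, take $\kappa=0$ and $x\geq1/2$, neglect gluon fragmentation above the cut, and let
\begin{equation}
\lambda_q^h(y)\propto\left(\frac{1-y}y\right)^\gamma,\qquad\text{i.e.}\qquad
D_q^h(y)\propto y^{-\gamma-1}(1-y)^{\gamma-1}.
\label{shape}
\end{equation}
Primes will denote the same quantities for $h'$. With $v_i=1-x_i$ and $\delta=1-x$, we have $\lambda_q^h(x/x_i)/\lambda_q^h(x)=f(v_i)$, where $f(v)=(1-v/\delta)^\gamma\theta(\delta-v)$. For $x\geq2/3$, at most one of the two quarks in $\Omega_3$ is above the cut, and Eq.\ (\ref{rho}) becomes $\rho=1+\bar aI$ with
\begin{equation}
I=\int_{v_1+v_2<1}dv_1dv_2\,\frac{(1-v_1)^2+(1-v_2)^2}{v_1v_2}\,[1-f(v_1)][1-f'(v_2)].
\end{equation}
We evaluate this as the integral over the unit square, which factorizes, minus that over $v_1+v_2>1$, where $f(v_1)f'(v_2)=0$ because $\delta\leq1/2$. The result is
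\begin{equation}
I=\ell A'+\ell'A+\frac52-\frac{\pi^2}3+U+U',
\label{I}
\end{equation}
where, in terms of the harmonic number $H_\gamma$,
\begin{align}
\ell&=H_\gamma-\ln\delta,\qquad
A=\ell-\frac32+\frac{2\delta}{\gamma+1}-\frac{\delta^2}{(\gamma+1)(\gamma+2)},
\nonumber\\
U&=\int_0^\delta dv\,f(v)\left[-\frac{2-2v+v^2}v\ln(1-v)-1-\frac v2\right].
\end{align}
For $1/2\leq x<2/3$ there are two further terms from the quadrilateral in $\Omega_3$, proportional to $-ff'$ and to $+B$. In that region $f\leq2^{-\gamma}$ and $\int W\,dx_1dx_2\leq1/3$. For $\gamma=\gamma'\geq1$, these terms therefore change $\rho$ by at most $2^{1-\gamma}\bar a/3<0.01$.

Equation (\ref{I}) can be checked against threshold resummation. At large $\gamma$ we have $f\to e^{-Nv}$ with $N=\gamma/\delta$, and $\ell\to\ln N+\gamma_E$, so that
\begin{equation}
I\to2\ell\ell'-\frac32(\ell+\ell')+\frac52-\frac{\pi^2}3.
\label{thr}
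\end{equation}
The one-loop threshold factor for a single hadron is $\sigma_1=1+\bar a(\ell^2+\frac32\ell+\frac56\pi^2-\frac92)$ \cite{CC}. For two hadrons it is the crossed Drell-Yan factor \cite{SV}, $\sigma_2=1+\bar a[(\ell+\ell')^2+\frac43\pi^2-8]$. The ratio $(1+\frac32\bar a)\sigma_2/(\sigma_1\sigma_1')$ reproduces Eq.\ (\ref{thr}), including the constant.

Values of Eq.\ (\ref{I}) at $x=1/2$ are given in Table \ref{rhos}. For $\gamma=2$ and 3 they lie on either side of the value $1.13\pm0.03$ that OPAL took from simulation. This is only a comparison of size, since our shapes are illustrative and the OPAL number includes geometrical effects. Between hard and soft spectra, $\rho$ varies from $1.05$ to $1.19$. This range is much larger than the systematic error of $0.01$ that OPAL assigned to its modelling.

The published probabilities inherit the assumption of a common $\rho$. They also inherit hadronization symmetries that OPAL imposed, including $\eta_u^\Lambda=\eta_d^\Lambda$ up to a correction from JETSET \cite{OPAL}. They cannot, therefore, test the equality of the $u$ and $d$ quark FFs for $\Lambda$. Both assumptions are avoided by fitting the rates in Eq.\ (\ref{counts}) directly, after folding in the detector response. We have not propagated the flavour dependence of $\rho$ into the published probabilities.

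\section{Conclusions}

We have derived the NLO expressions, Eqs.\ (\ref{eta}) and (\ref{rho}), for the observables on which the light flavour separation of Ref.\ \cite{AKK2} rests. At the cuts $0.5$ and $0.6$ they contain only ordinary FFs, and the leading-particle correction obeys Eq.\ (\ref{bound}). These measurements can therefore constrain $D_s^h-D_d^h$ for $K^0_S$ and $\Lambda$ at NLO with no new non-perturbative input. At the cuts $0.2$, $0.3$ and $0.4$ the inclusive formula overestimates the tags by a term of order $\alpha_s^0$. It must be replaced by Eq.\ (\ref{eta}) with leading-hadron FFs, whose evolution reduces to a finite sequence of linear equations.

The hemisphere correlation is calculable from the same functions and depends on the flavour, so it need not be taken from an event generator. What remains to be done is the numerical fit, preferably to the single- and double-tag rates, and the $O(\alpha_s^2)$ calculation needed to include these rates in NNLO analyses.

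\begin{table}[ht!]
\caption{Non-perturbative input needed for $\eta_q^h$ at NLO, in addition to the ordinary FFs, at each OPAL cut.\label{cuts}}
\begin{center}
\begin{tabular}{||c|l|l||}
\hline\hline
$x$ & Additional input at $M_0$ & Error of the inclusive formula\\
\hline
0.5, 0.6 & none & $O(\alpha_s)$, bounded by Eq.\ (\ref{bound})\\
0.4 & $e_a^h$ on $(0.4,0.5)$, entering linearly & $O(\alpha_s^0)$, see Eqs.\ (\ref{lin}) and (\ref{band})\\
0.2, 0.3 & $e_a^h$ and its sum over $\mathcal C$, on $(x,0.5)$ & $O(\alpha_s^0)$\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

\begin{table}[ht!]
\caption{The hemisphere correlation from Eq.\ (\ref{I}) at $x=1/2$ and $\alpha_s=0.118$, for the illustrative shapes of Eq.\ (\ref{shape}) with $\gamma=\gamma'$.\label{rhos}}
\begin{center}
\begin{tabular}{||c||c|c|c|c||}
\hline\hline
$\gamma$ & 1 & 2 & 3 & 4\\
\hline
$I$ & 1.81 & 3.90 & 5.81 & 7.54\\
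$\rho$ & 1.05 & 1.10 & 1.15 & 1.19\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

\end{document}
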